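\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}
\title{Bier spheres and Kantorovich-Rubinstein polytopes as shadows of cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Jevti\'c, Timotijevi\'c and \v Zivaljevi\'c proved that the Kantorovich-Rubinstein
polytope of a generic weighted cycle is bounded by the Bier sphere of its short sets.
They also proved that threshold complexes have polytopal Bier spheres and that every
Bier sphere is starshaped. We give short proofs of all three results by projecting a
cross-polytope along a line. The faces of the image are determined by the two slopes
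of a convex function of one variable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The least cost of transporting one mass distribution to another on a finite metric
space $(X,\rho)$ is a norm of their difference \cite{Vil}. The unit ball of this norm is
the Kantorovich-Rubinstein polytope $KR(\rho)$. Vershik \cite{V} asked what its faces
reveal about the metric.

\medskip
Bier's construction turns any simplicial complex $K\subsetneq 2^{[n]}$ into a simplicial
$(n-2)$-sphere $Bier(K)$, see \cite{BPSZ, M}. Most of these spheres do not bound a convex
polytope, and an explicit example was found recently \cite{FL}. Those with at most
$12$ vertices do bound one \cite{HY}.

\medskip
The two subjects meet in the main theorem of Jevti\'c, Timotijevi\'c and
\v Zivaljevi\'c. For $L=(l_1,\dots,l_n)$ and $I\subseteq[n]$ we write
$\mu_L(I)=\sum_{i\in I}l_i$.

\begin{theo}[{\cite[Theorem 1.1]{JTZ}}]\label{thm:KR}
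Let $d_L$ be the shortest path metric on the vertices of a cycle whose edges have
positive lengths $l_1,\dots,l_n$ with sum $1$. If $\mu_L$ does not take the value
$\frac12$, then
\[
  \partial KR(d_L)\cong Bier({\rm Short}(L)),\qquad
  {\rm Short}(L)=\{I\subseteq[n]\mid \mu_L(I)<\tfrac12\}.
\]
\end{theo}

Our proof, completed in Section~\ref{sec:KR}, has the following outline. Directed edges
of the cycle give points of $KR(d_L)$. These points lie in a common facet exactly when
sending mass along the chosen edges is an optimal transport. The only way to modify such
a flow is to add a circulation around the cycle. A small circulation $t$, opposed to the
set $I$ of edges used in one direction, changes the cost by $t(\mu_L(I^c)-\mu_L(I))$. So
the flow is optimal exactly when the edges used in each direction form a short set, and
this is the definition of the Bier sphere.

\medskip
In Section~\ref{sec:polytopal} we carry this out for an arbitrary threshold in place of
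$\frac12$, which proves that all threshold complexes have polytopal Bier spheres
(Theorem~\ref{thm:polytopal}). In Section~\ref{sec:star} the same projection shows that
all Bier spheres are starshaped (Theorem~\ref{thm:star}). Both statements are also from
\cite{JTZ}.

\medskip
We know of two earlier proofs of Theorem~\ref{thm:polytopal}. The original one describes
a supporting hyperplane by a system of equations and strict inequalities. It derives the
threshold conditions from this system, and then separately constructs a solution for each
simplex of the Bier sphere. The second \cite[Corollary~20]{JZ} first builds a complete
fan, sorts its walls into three types, and applies the wall-crossing criterion; see also
\cite{TZJ}. The proof below is a single chain of equivalences. It constructs no supporting
hyperplane and no fan, and it uses neither polarity nor Kantorovich duality.

\medskip
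The ingredients are known, and our contribution is only the short derivation. The
polytope is, up to scale, the one in \cite{JTZ}. Shadow boundaries are a classical tool
\cite{Sh}, and the description of transportation norms as quotients of $\ell_1$-norms is
standard \cite{OO}. The one-variable minimization is the one behind the weighted median
formula for transport on a circle \cite{CM, DRG, SV}, and its asymmetric form is the
quantile loss of \cite{KB}. Faces of general Kantorovich-Rubinstein polytopes are studied
in \cite{GP}. The centrally symmetric case can also be approached through the diagrams of
McMullen and Shephard \cite{MS}, which are applied to Bier spheres in \cite{HY}. Finally,
the polar of our polytope is a slice of a box, and the relation between such slices and
short sets appears in the study of abelian polygon spaces \cite{HK, DD}. No result of
these papers is used in our proofs.

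\section{Polytopal Bier spheres}
\label{sec:polytopal}

Throughout, $n\geq2$ and $K\subsetneq 2^{[n]}$ is a simplicial complex. It contains
$\emptyset$, but need not contain every singleton. The Bier sphere is the deleted join of
$K$ and its Alexander dual $\{J\mid J^c\notin K\}$. Thus its simplices are the pairs
$(I,J)$ of subsets of $[n]$ such that
\begin{equation}\label{eq:bier}
   I\cap J=\emptyset,\qquad I\in K,\qquad J^c\notin K .
\end{equation}
These conditions force $I\neq J^c$, so $|I|+|J|\leq n-1$.

\medskip
Let $l_1,\dots,l_n$ be positive with sum $1$, let $0<\nu\leq 1$, and let
$T_{\mu_L<\nu}=\{I\mid\mu_L(I)<\nu\}$ be the threshold complex. A small decrease of $\nu$
does not change this complex. We may therefore assume that $\mu_L$ omits the value $\nu$,
and in particular that $\nu<1$.

With $s^{\pm}=\max\{\pm s,0\}$, define the \emph{cost} of $x\in\R^n$ by
\[
   c(x)=\sum_{i=1}^n l_i\bigl((1-\nu)\,x_i^+ +\nu\, x_i^-\bigr).
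\]
This function is convex and positively homogeneous. The set $\{c\leq1\}$ is the
cross-polytope with vertices $a_i=e_i/((1-\nu)l_i)$ and $b_i=-e_i/(\nu l_i)$.

Fix any linear surjection $\pi:\R^n\to V$ whose kernel is spanned by $\one=(1,\dots,1)$,
and consider the shadow
\[
   Q=\pi(\{c\leq 1\})=\Conv\{\pi(a_i),\pi(b_i)\mid i\in[n]\}.
\]
It is an $(n-1)$-dimensional polytope with interior $\pi(\{c<1\})$.

\begin{theo}\label{thm:polytopal}
The polytope $Q$ is simplicial and $\partial Q\cong Bier(T_{\mu_L<\nu})$.
\end{theo}

\begin{proof}
Call $(I,J)$ \emph{facial} if the points $\pi(a_i)$, $i\in I$, and $\pi(b_j)$, $j\in J$,
lie in a common facet of $Q$. The segment from $\pi(a_i)$ to $\pi(b_i)$ contains the
interior point $0$, so facial pairs are disjoint. Let then $I,J$ be disjoint and not both
empty, and let $x$ be the barycenter of $\{a_i\}_{i\in I}\cup\{b_j\}_{j\in J}$. It has
cost $1$, and it is positive on $I$, negative on $J$ and zero elsewhere.

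Points of a polytope lie in a common facet if and only if their barycenter is not an
interior point. Hence $(I,J)$ is facial if and only if $c(x+t\one)\geq c(x)$ for all
$t\in\R$. By convexity it suffices to test $t$ near $0$, and for small $t>0$
\begin{align*}
  c(x-t\one)-c(x)&=t\bigl(\nu\mu_L(I^c)-(1-\nu)\mu_L(I)\bigr)
                  =t\bigl(\nu-\mu_L(I)\bigr),\\
  c(x+t\one)-c(x)&=t\bigl((1-\nu)\mu_L(J^c)-\nu\mu_L(J)\bigr)
                  =t\bigl(\mu_L(J^c)-\nu\bigr).
\end{align*}
So $(I,J)$ is facial if and only if $\mu_L(I)\leq\nu\leq\mu_L(J^c)$. As $\mu_L$ omits
$\nu$, this is condition \eqref{eq:bier} for $K=T_{\mu_L<\nu}$.

In particular a facet contains at most $n-1$ of the $2n$ labeled points. Having dimension
$n-2$, it is a simplex with exactly these points as vertices. The facial pairs therefore
form the boundary complex of $Q$.
\end{proof}

\section{Starshaped Bier spheres}
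\label{sec:star}

A realization of a simplicial complex in $V$ is \emph{starshaped} (about the origin) if it
avoids $0$ and meets each ray from $0$ exactly once. For a general complex $K$ there is no
cost to minimize, but each fiber of $\pi$ still has a distinguished point. This section is
not needed for Theorem~\ref{thm:KR}.

\begin{theo}\label{thm:star}
For every $K\subsetneq 2^{[n]}$, the simplices
$\Conv(\{\pi(e_i)\}_{i\in I}\cup\{-\pi(e_j)\}_{j\in J})$, where $(I,J)\in Bier(K)$, form a
starshaped realization of $Bier(K)$ in $V$.
\end{theo}

\begin{proof}
Realize $Bier(K)$ as a subcomplex $B$ of the boundary of $\Conv\{\pm e_i\}_{i=1}^n$, with
$I$ indexing positive vertices and $J$ negative ones. Let $C$ be the cone over $B$ with
apex $0$. By \eqref{eq:bier}, $x-t\one\in C$ if and only if
\[
   \{i\mid x_i>t\}\in K\quad\text{and}\quad\{i\mid x_i\geq t\}\notin K .
\]
As $t$ decreases, the set $\{i\mid x_i\geq t\}$ grows from $\emptyset\in K$ to
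$[n]\notin K$. It leaves $K$ exactly once, so exactly one $t$ satisfies both conditions.
Thus $\pi$ maps $C$ bijectively onto $V$. Since $\pi$ is linear and every ray of $C$ meets
$B$ once, $\pi$ embeds $B$ in $V\setminus\{0\}$, and every ray of $V$ meets $\pi(B)$ once.
\end{proof}

When $\pi$ is the orthogonal projection onto $\one^\perp$, this is the canonical
realization of \cite[Section~3]{JTZ}. The idea of watching a chain of sets leave $K$
underlies the arguments of \cite{dL, JZ}, and the number $t$ is a bottleneck extremum in
the sense of \cite{EF}. Applying the idea to single points removes the need to subdivide
cones or to compute their intersections.

\section{Kantorovich-Rubinstein polytopes}
\label{sec:KR}

Let $\rho$ be a metric on $[n]$ and let $V_0=\{v\in\R^n\mid\sum_i v_i=0\}$. A
\emph{transport plan} for $v\in V_0$ is a nonnegative matrix $(m_{pq})$ with row sums
$v_p^-$ and column sums $v_q^+$, so that $v=\sum m_{pq}(e_q-e_p)$. The minimum of
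$\sum m_{pq}\,\rho(p,q)$ over all plans is the Kantorovich-Rubinstein norm $\|v\|_{KR}$,
see \cite{Vil}. Its unit ball in $V_0$ is $KR(\rho)$.

\subsection{Flows on weighted cycles}

Let the $i$-th edge of the cycle join $i$ to $i+1$ (modulo $n$) and have length $l_i$.
Regard $x\in\R^n$ as a flow which carries the signed mass $x_i$ along this edge. Put
\[
   \pi(x)=\sum_{i=1}^n x_i(e_{i+1}-e_i),\qquad |x|_L=\sum_{i=1}^n l_i|x_i| .
\]
The kernel of $\pi$ consists of the constant flows, so $\pi$ maps $\R^n$ onto $V_0$.

\begin{lema}\label{lem:flow}
$KR(d_L)=\pi(\{x\in\R^n\mid |x|_L\leq1\})$.
\end{lema}

\begin{proof}
Since $\|e_{i+1}-e_i\|_{KR}=d_L(i,i+1)\leq l_i$, the triangle inequality gives
$\|\pi(x)\|_{KR}\leq|x|_L$. Conversely, let $(m_{pq})$ be an optimal plan for $v$, and let
$x^{pq}$ be the unit flow along a shortest arc from $p$ to $q$. Then
$x=\sum m_{pq}x^{pq}$ satisfies $\pi(x)=v$ and
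$|x|_L\leq\sum m_{pq}\,d_L(p,q)=\|v\|_{KR}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KR}}

Apply Theorem~\ref{thm:polytopal} with the map $\pi$ just defined and with $\nu=\frac12$,
a value which $\mu_L$ omits by hypothesis. Here $T_{\mu_L<\nu}={\rm Short}(L)$ and
$c(x)=\frac12|x|_L$, so $Q=2\,KR(d_L)$ by Lemma~\ref{lem:flow}. \hfill$\square$

\begin{rem}
We did not assume that each edge is a shortest path between its endpoints. If
$l_i>\frac12$, then $\{i\}$ is not short and the points $\pm(e_{i+1}-e_i)/l_i$ lie in the
interior of $KR(d_L)$.
\end{rem}

\end{document}
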